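\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Ev}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\osum}{\mathop{\perp}}

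\begin{document}

\title[Fourier coefficients of Siegel Eisenstein series]
{Fourier coefficients of Siegel Eisenstein series of arbitrary degree, level, and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Fourier expansion of every Siegel Eisenstein series of degree $n$ and weight $k>n+1$ on $\Gamma_0(N)$, with no restriction on the degree, the level, the character, or the cusp to which the series is attached. Each Euler factor of the $T$th coefficient, including the factor at $2$, is given by a product of explicit matrices of size at most $2n+1$, read off from a Jordan splitting of $T$. At odd primes we multiply out this product, obtaining closed formulas for an explicit basis.
\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series owe much of their usefulness to the fact that their Fourier coefficients can be written down. For elliptic modular forms this has long been possible at every level. In weight $k>2$, the Eisenstein space on $\Gamma_0(N)$ with a given character is spanned by series whose coefficients are twisted divisor sums, together with their images under the maps $\tau\mapsto t\tau$. These formulas are the starting point for the study of representation numbers, of congruences, and of $p$-adic families.

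For Siegel Eisenstein series of degree $n$ the coefficients are Euler products, and the problem is to evaluate the factors, known as Siegel series. At level one this problem goes back to Siegel \cite{Sie}. Following work of Kaufhold \cite{Kau} and Kitaoka \cite{Kit}, it was solved by Katsurada \cite{Kat} (see also \cite{IK}). In \cite{Wal}, Walling described a natural basis of the Eisenstein space for any degree, level and character, studied the Hecke operators on it, and drew attention to how little is known about the Fourier coefficients in this generality.

A number of cases have been treated. In degree $2$, Mizuno \cite{Miz} and Dickson \cite{Dic} considered square-free level. Takemori considered certain series with primitive character, first in degree $2$ and then in any degree \cite{T1}, \cite{T2}. B\"ocherer \cite{B2} obtained a basis of prime level and trivial character from the series of level one. For odd prime level and trivial or quadratic character there are formulas and recursions in any degree, due to Gunji \cite{G1}, \cite{G2}, Watanabe \cite{Wat}, and B\"ocherer, Gunji and Kikuta \cite{BGK}. For genus theta series, the factors at odd primes are given by the local density formula of Sato and Hironaka \cite{SH}. To our knowledge, no earlier formula covers all characters and cusps once high powers of a prime divide the level, and least is known at the prime $2$.

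Here we treat the general case. In \S3 we write each Eisenstein series, and in particular each element of Walling's basis, as a sum of series whose coefficients are Euler products (Propositions 3.1 and 3.2). The factor at $p$ of the $T$th coefficient is a sum
$$b_p(T)=\sum_X\Phi_p(X)\,e_p(\tr TX)$$
over symmetric $p$-adic matrices modulo integral ones, where $\Phi_p$ records the values of the series at the cusps. Under $GL_n(\Z_p)$ the function $\Phi_p$ transforms by a character $\mu$ of the determinant.

In \S4 we evaluate this sum for all functions with such a transformation law at once, so that the level plays no part. We regard $\Phi_p$ as a linear form on an algebra spanned by classes of symmetric matrices. Dividing $T$ by $p$ then corresponds to an operator $U$ on this algebra, and removing a unimodular block $J$ from $2T$ corresponds to an operator $P_J$. Both are multiplicative in the non-integral part of a class, so each is determined by a short list of values, which we compute (Propositions 4.1 and 4.2). If $2T$ has the splitting $p^{a_1}J_1\perp\cdots\perp p^{a_\ell}J_\ell$, then up to an explicit power of $p$,
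$$b_p(T)=\Phi_p\big(U^{a_1}P_{J_1}U^{a_2-a_1}P_{J_2}\cdots U^{a_\ell-a_{\ell-1}}P_{J_\ell}(1)\big).$$
The argument of $\Phi_p$ is given by a product of $\ell+a_\ell$ explicit matrices, of size $1$ if $\mu\ne1$, of size $n+1$ if $\mu=1$ and $p$ is odd, and of size $2n+1$ if $\mu=1$ and $p=2$ (Theorem 4.3). This yields our main result, Theorem 4.5, which expresses every Euler factor as an explicit finite linear combination of values at the cusps.

In \S5 we take $p$ odd. We give a basis of the local space, indexed by ranks and characters as in degree one (Proposition 5.1), and closed formulas for its Euler factors. When $\mu=1$ the factor is a finite sum of products of coefficients of explicit polynomials (Theorem 5.2). When $\mu\neq 1$ it is a single product of Gauss sums (Theorem 5.3). At $p=2$ we leave the answer as a matrix product.

Both operators have antecedents. The operator $U$ is a local form of the Hecke operator $T(p)$ for $p\mid N$, which Walling computed for square-free level and which is applied to Fourier coefficients in \cite{B2}, \cite{Dic} and \cite{G2}. The operator $P_J$ is a local form of the theta decomposition of a Fourier--Jacobi coefficient of an Eisenstein series (\cite{B1}, \cite{Ike}). Induction along a Jordan splitting is also the plan of \cite{Kat}, where it is combined with a functional equation; we need no functional equation. For $p$ odd and $T$ unimodular, our sums include the matrix Gauss sums of Saito \cite{Sai} (see also \cite{EL}).

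Since the local formulas do not depend on the weight, they also give the Euler factors of the nonsingular coefficients of the non-holomorphic Eisenstein series.

\section{Notation and Gauss sums}

For a ring $R$, let $R^{n,n}_{\sym}$ be the set of symmetric $n\times n$ matrices over $R$. Let $\PP_n(R)$ be the set of lower halves $(C\ D)$ of the $2n\times2n$ symplectic matrices over $R$, that is, the coprime symmetric pairs. We write $X[g]=\tp gXg$, and $X\perp Y$ for a block diagonal matrix. Empty matrices are allowed and have determinant $1$.

Fix a prime $p$ and put $K=GL_n(\Z_p)$, the size being clear from the context. For $x\in\Q_p$ let $e(x)=e_p(x)=\exp(2\pi ix')$, where $x'\in\Z[1/p]$ and $x-x'\in\Z_p$. A character of $\Z_p^\times$ has \emph{modulus} $p^j$ if it is trivial on the units congruent to $1$ modulo $p^j$. For such a character $\nu$, with $j\geq1$, put
$$\g_j(\nu)=\sum_{u\in(\Z/p^j\Z)^\times}\nu(u)e(u/p^j).$$
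For $p$ odd, $\lambda$ is the Legendre symbol and $\g=\g_1(\lambda)$, so $\g^2=\lambda(-1)p$.

An element of $\Z_{p,\sym}^{n,n}$ is \emph{even} if its diagonal lies in $2\Z_p$ (no condition for $p$ odd). We let $\Ev_n$ be the group of even matrices. A \emph{block} is a $1\times1$ matrix in $\Z_p^\times$ or, when $p=2$, an even unimodular $2\times2$ matrix. A block $J$ of size $2$ is $K$-equivalent to one of
$$H=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}2&1\\1&2\end{pmatrix},$$
according as $\det J\equiv-1$ or $3\ (8)$. We put $\varepsilon(J)=-1$ if $J$ is equivalent to $A$, and $\varepsilon(J)=1$ for all other blocks. Every nonsingular element of $\Q^{n,n}_{p,\sym}$ is $SL_n(\Z_p)$-equivalent to a matrix
$$p^{a_1}J_1\perp\cdots\perp p^{a_\ell}J_\ell,\qquad a_1\le\cdots\le a_\ell,$$
with blocks $J_i$; we call this a \emph{splitting}. A singular matrix is equivalent to the sum of such a matrix and a zero matrix. For $p$ odd, a unimodular symmetric $J$ is $SL_n(\Z_p)$-equivalent to $\diag(1,\ldots,1,\det J)$. For these facts see Chapter 8 of \cite{Cas}.

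We call $Y\in\Q^{n,n}_{p,\sym}$ \emph{polar} if it is nonsingular and $Y^{-1}\equiv0\ (p)$. Adding an integral symmetric matrix to $Y$ preserves this property, and preserves the lattice $\Z_p^{r,n}Y^{-1}=\{v\in\Z_p^{r,n}:\ vY\text{ integral}\}$. For $Y$ polar and $J$ unimodular and symmetric of size $r$, set
$$G(J,Y)=\sum_{v\in\Z_p^{r,n}/\Z_p^{r,n}Y^{-1}}e\big(\tfrac12\tr(JvY\,\tp v)\big).$$
This depends only on the $K$-orbit of $Y$ modulo $\Ev_n$, and it is multiplicative with respect to $\perp$ in each variable. Let $J'$ be unimodular and symmetric of size $r'$, and let $j\ge1$. For $p$ odd,
\begin{equation}\label{Godd}
G(J,p^{-j}J')=\begin{cases}p^{jrr'/2}&\text{if $j$ is even,}\\
p^{(j-1)rr'/2}\,\g^{rr'}\lambda(\det\tfrac12J)^{r'}\lambda(\det J')^r&\text{if $j$ is odd.}\end{cases}
\end{equation}
For $p=2$ and blocks $J,J'$,
\begin{equation}\label{Gtwo}
G(J,2^{-j}J')=\begin{cases}2^{j/2}\,e(JJ'/8)\left(\frac{2}{JJ'}\right)^j&\text{if $r=r'=1$,}\\
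2^{jrr'/2}\,\varepsilon(J)^{jr'}\varepsilon(J')^{jr}&\text{otherwise.}\end{cases}
\end{equation}
These follow from the classical Gauss sums in one variable, and from the values $2^j$ and $(-2)^j$ of the Gauss sums modulo $2^j$ of $xy$ and $x^2+xy+y^2$. (The tensor product of two blocks of size $2$ is even and unimodular with square determinant, so it is equivalent to $H\perp H$.)

Let $\qb dt$ be the number of $t$-dimensional subspaces of $\F_p^d$. The number of invertible elements of $\F_{p,\sym}^{t,t}$ is
$$\sym(t)=p^{t(t+1)/2}\prod_{1\le i\le(t+1)/2}(1-p^{1-2i}).$$
For $p$ odd and $\nu\in\{1,\lambda\}$, let $\sym^\nu(t)$ be the sum of $\nu(\det B)$ over these matrices $B$; so $\sym^1=\sym$. For $p=2$, let $\alt(t)$ be the number of them with zero diagonal. For $t$ odd we have $\sym^\lambda(t)=\alt(t)=0$, and for $t$ even
$$\sym^\lambda(t)=\g^{-t}\sym(t),\qquad\alt(t)=2^{-t}\sym(t)$$
(see \cite{Mac}).

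\section{Siegel Eisenstein series and their Euler factors}

Fix $n,N\geq1$, an integer $k>n+1$, and a character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$. Let $\FF$ be the space of functions $f$ on $\PP_n(\Z/N\Z)$ with
\begin{equation}\label{law}
f\big(gCa,\ g(D+CB)\,\tp a^{-1}\big)=(\det g)^k\chi(\det a)f(C,D)
\end{equation}
for $g\in GL_n(\Z)$, $a\in GL_n(\Z/N\Z)$ and symmetric $B$. For $f\in\FF$ and $\tau$ in the Siegel upper half-space, put
$$\E_f(\tau)=\sum_{GL_n(\Z)\backslash\PP_n(\Z)}f(C,D)\det(C\tau+D)^{-k}=\sum_{T\ge0}a_f(T)\exp(2\pi i\tr T\tau),$$
where $T$ is half-integral. The $\E_f$ make up the space of Siegel Eisenstein series of degree $n$, weight $k$, level $N$ and character $\chi$, and the numbers $f(C,D)$ are the values of $\E_f$ at the zero-dimensional cusps. For a pair $\gamma$, let $f_\gamma$ be the element of $\FF$, if there is one, which is supported on the orbit of $\gamma$ under the substitutions in \eqref{law} and has $f_\gamma(\gamma)=1$. Up to factors $1$ or $2$, the $\E_{f_\gamma}$ are the series in the natural basis of Proposition 3.1 of \cite{Wal}.

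Let $\eta$ be a character modulo $N$ with $\eta(-1)=(-1)^k$, and write $\chi=\prod\chi_p$, $\eta=\prod\eta_p$. For $p^m\parallel N$, let $\FF_p(\eta)$ be the space of functions on $\PP_n(\Z/p^m\Z)$ with
\begin{equation}\label{loclaw}
f_p\big(gCa,\ g(D+CB)\,\tp a^{-1}\big)=\eta_p(\det g)\chi_p(\det a)f_p(C,D)
\end{equation}
for $g,a\in K$ and integral symmetric $B$. For $p\nmid N$ we take $\chi_p=\eta_p=1$ and $f_p=1$.

\begin{prop}
{\rm(a)} We have $\FF=\bigoplus_\eta\bigotimes_{p|N}\FF_p(\eta)$.

{\rm(b)} Suppose $f_\gamma$ exists. Consider those $\eta$ for which each $\FF_p(\eta)$ contains a function $f_{p,\gamma,\eta}$ supported on the orbit of $\gamma$ under \eqref{loclaw} and equal to $1$ at $\gamma$. Then $f_\gamma$ is the mean of $\bigotimes_pf_{p,\gamma,\eta}$ over these $\eta$.
\end{prop}

\begin{proof}
The group $GL_n(\Z/N\Z)$ acts on $\FF$ through left multiplication on pairs. Since $SL_n(\Z)$ maps onto $SL_n(\Z/N\Z)$, it acts through the determinant. Decomposing under this action and using the Chinese Remainder Theorem gives (a).

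Put $g_u=\diag(u,1,\ldots,1)$. The units $u$ for which $g_u$ preserves the support of $f_\gamma$ form a subgroup of $(\Z/N\Z)^\times$, of index $h$ say, and this subgroup acts on $f_\gamma$ by a character. If $\eta$ is one of the $h$ extensions of this character, then the $\eta$-component of $f_\gamma$ takes the value $1/h$ at $\gamma$, so it equals $h^{-1}\bigotimes f_{p,\gamma,\eta}$. The other components vanish. Conversely, if $\bigotimes f_{p,\gamma,\eta}$ exists, then it agrees with $f_\gamma$ on the support of $f_\gamma$, so $\eta$ is such an extension.
\end{proof}

So from now on we fix $\eta$ and suppose that $f=\bigotimes f_p\ne0$ with $f_p\in\FF_p(\eta)$. For each prime $p$, let $\omega_p$ be the character of $\Q_p^\times$ which equals $\overline\eta_p$ on $\Z_p^\times$ and has
$$\omega_p(p)=x_p:=p^{-k}\prod_{q\neq p}\eta_q(p).$$
Thus $\prod_p\omega_p(r)=r^{-k}$ for $r\in\Q^\times$. Any $X\in\Q^{n,n}_{p,\sym}$ equals $C^{-1}D$ for a pair $(C\ D)\in\PP_n(\Z_p)$ which is unique up to left multiplication by $K$. So we can define
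\begin{equation}\label{Phi}
\Phi_p(X)=f_p(C,D)\,\omega_p(\det C).
\end{equation}
By \eqref{loclaw}, for $g\in K$ and $B$ integral and symmetric,
$$\Phi_p(X[g]+B)=\mu(\det g)\Phi_p(X),\qquad\text{where }\mu=\eta_p\overline\chi_p.$$
The pairs with $\det C\ne0$ are dense in $\PP_n(\Z_p)$, so $\Phi_p\neq0$. Every block, and hence every $X$, has an automorph of determinant $-1$. Therefore $\mu(-1)=1$.

\begin{prop}
{\rm(a)} For $T>0$ we have
$$a_f(T)=c_{n,k}(\det T)^{k-(n+1)/2}\prod_pb_p(T),\qquad b_p(T)=\sum_X\Phi_p(X)e_p(\tr TX),$$
where $X$ varies over $\Q_{p,\sym}^{n,n}/\Z_{p,\sym}^{n,n}$, the sums and the product converge absolutely, and
$$c_{n,k}=(-2\pi i)^{nk}(4\pi)^{-n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(k-j/2)^{-1}.$$

{\rm(b)} If $T$ is $SL_n(\Z)$-equivalent to $T'\perp0$ with $T'>0$, then $a_f(T)=a_{f'}(T')$, where $f'(C,D)=f(C\perp0,D\perp I)$. Also $a_f(0)=f(0,I)$.
\end{prop}

\begin{proof}
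This is the classical argument (see \S18 of \cite{Maa}). If $Cv=0$ for a real vector $v\ne0$, then $\det(C\tau+D)$ is unchanged by adding real multiples of $v\,\tp v$ to $\tau$. Hence the pairs with $\det C=0$ do not contribute to $a_f(T)$ for $T>0$. The remaining classes of pairs correspond to the matrices $R=C^{-1}D\in\Q^{n,n}_{\sym}$, and
$$f(C,D)\det(C\tau+D)^{-k}=\det(\tau+R)^{-k}\prod_p\Phi_p(R).$$
Now apply Siegel's formula
$$\sum_{B\in\Z^{n,n}_{\sym}}\det(\tau+B)^{-k}=c_{n,k}\sum_{T>0}(\det T)^{k-(n+1)/2}\exp(2\pi i\tr T\tau)$$
and use $\Q/\Z=\bigoplus_p\Q_p/\Z_p$. As $k>n+1$, the sum of $|\det C|^{-k}$ over $R$ modulo $\Z^{n,n}_{\sym}$ converges (see \cite{Kit}). This gives (a).

For (b), put $\tau=\tau'\perp iyI$ and let $y\to\infty$ term by term. The surviving classes are those with a representative $(C\perp0,D\perp I)$, so the limit is $\E_{f'}(\tau')$.
\end{proof}

Since $f'$ is again a product of local functions, it remains to find $b_p(T)$ for $T$ nonsingular.

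\section{Siegel series at an arbitrary prime}

Throughout this section $p$ is any prime, and $\mu$ is a character of $\Z_p^\times$ with $\mu(-1)=1$ and conductor $p^c$. So $c=0$ means $\mu=1$, and for $p=2$ we have $c=0$ or $c\ge3$.

Put $\X_n=\Q^{n,n}_{p,\sym}/\Ev_n$. A \emph{class function} is a function $\Phi$ on $\X_n$ with $\Phi(X[g])=\mu(\det g)\Phi(X)$ for $g\in K$. When $\Phi$ is (absolutely) summable and $Q\in\Z^{n,n}_{p,\sym}$, set
$$\widehat\Phi(Q)=\sum_{X\in\X_n}\Phi(X)\,e(\tfrac12\tr QX).$$
We divide only by even matrices so that $Q$ may have odd diagonal entries, as it will in the course of the induction when $p=2$.

\smallskip\noindent{\bf Definition.}
Let $\A_n$ be the complex vector space generated by symbols $\cl X$, $X\in\X_n$, with the relations $\cl{X[g]}=\mu(\det g)\cl X$. The product $\cl X\cl{X'}=\cl{X\perp X'}$ makes $\A=\bigoplus_{n\ge0}\A_n$ a commutative graded algebra. Let $\D$ be the subalgebra spanned by the $\cl Y$ with $Y$ polar (or empty). For $J$ unimodular, let $\theta_J$ be the algebra endomorphism of $\D$ given by $\theta_J\cl Y=G(J,Y)\cl Y$.
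\smallskip

Class functions on $\X_n$ are the same as linear forms on $\A_n$. The $K$-orbits in $\X_n$ are finite, so the summable class functions separate the elements of $\A_n$. By Lemma 6.1(b), $\D$ is generated by the $\cl{p^{-j}J}$ with $J$ a block and $j\ge\max(c,1)$.

In $\A_1$ put $z=\cl0$ and, when $p=2$, $w=\cl1$. For $p=2$, an integral symmetric matrix $Z$ is determined modulo $\Ev_n$ by the linear form $v\mapsto Z[v]$ on $\F_2^n$. So it is equivalent in $\X_n$ to $0$ or to $1\perp0$, and $w^2=wz$. If $\mu\ne1$ then $z=w=0$. Hence $\A=\sum_{\xi\in\ZZ}\xi\D$, where
$$\ZZ=\begin{cases}\{1\}&\text{if $\mu\ne1$,}\\ \{z^d:\ d\ge0\}&\text{if $\mu=1$ and $p$ is odd,}\\ \{z^d,\ wz^d:\ d\ge0\}&\text{if $\mu=1$ and $p=2$.}\end{cases}$$
When $\mu=1$ we use the following abbreviations. For $p$ odd and $\nu\in\{1,\lambda\}$, $\pi_\nu$ is the mean of $\nu(u)\cl{u/p}$ over $u\in\F_p^\times$. For $p=2$,
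$$\zeta_0=\frac{z+w}2,\qquad\zeta_1=\frac{\cl{1/2}+\cl{3/2}}2,\qquad\zeta_2=\frac{3\cl{H/2}+\cl{A/2}}4.$$
Thus $\pi_\nu,\zeta_1,\zeta_2\in\D$, and $\zeta_0^d=2^{-d}z^d+(1-2^{-d})wz^{d-1}$ for $d\geq1$.

Multiplication by $p$ is a surjection of $\X_n$ commuting with $K$. Taking the mean over its fibres defines a linear map $U:\A\to\A$, namely
$$U\cl X=p^{-n(n+1)/2}\sum_{B\in\Ev_n/p\Ev_n}\cl{(X+B)/p}.$$

\begin{prop}
If $\Phi$ is a summable class function on $\X_n$, then so is $\Phi\circ U$, and
$$\widehat\Phi(pQ)=p^{n(n+1)/2}\,\widehat{\Phi\circ U}(Q).$$
We have $U\D\subseteq\D$, and $U(\xi\delta)=U(\xi)U(\delta)$ for $\xi\in\A$, $\delta\in\D$. Thus $U$ is determined by $U(1)=1$ and the following values.

{\rm(a)} For a block $J$ and $j\ge\max(c,1)$ we have $U\cl{p^{-j}J}=\cl{p^{-j-1}J}$, with the exception that for $p=2$ and a unit $u$,
$$U\cl{u/2}=\tfrac12\big(\cl{u/4}+\cl{(u+4)/4}\big).$$

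{\rm(b)} If $\mu=1$ and $p$ is odd, then
$$U(z^d)=p^{-d(d+1)/2}\Big(z^d+\sum_{t=1}^d\qb dt\big(\sym(t)\pi_1^t+\sym^\lambda(t)\pi_\lambda^t\big)z^{d-t}\Big).$$

{\rm(c)} If $\mu=1$ and $p=2$, then for $d\geq1$,
\begin{align*}
U(z^d)&=2^{-d(d-1)/2}\sum_{0\le t\le d/2}\qb d{2t}\alt(2t)\,\zeta_2^t\zeta_0^{d-2t},\\
U(wz^{d-1})&=\frac{2^{-d(d-1)/2}}{2^d-1}\sum_{t=1}^d\qb dt\big(\sym(t)-\alt(t)\big)\zeta_1^t\zeta_0^{d-t}.
\end{align*}
\end{prop}

\begin{proof}
The first claim follows on summing over each fibre first. Let $Y$ be polar, and write an even matrix as $B=\begin{pmatrix}B_1&B_2\\\tp B_2&B_3\end{pmatrix}$. Then $Y+B_3$ is polar, and an integral unipotent matrix takes $(X\perp Y)+B$ to
$$\big(X+B_1-B_2(Y+B_3)^{-1}\,\tp B_2\big)\perp(Y+B_3).$$
The term subtracted is divisible by $p$, hence even, so it disappears when we average over $B_1$. This proves $U(\cl X\cl Y)=U\cl X\,U\cl Y$. Clearly $U\cl Y\in\D$.

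(a) The exceptional formula is the definition of $U$. In the other cases Lemma 6.1(a) gives $(p^{-j}J+B)/p=(p^{-j-1}J)[g]$ with $g\equiv I\ (p^j)$, and $\mu(\det g)=1$ since $j\ge c$.

(b) We have $\cl{u/p}=\pi_1+\lambda(u)\pi_\lambda$. As $\cl{u/p}^2$ does not depend on $u$, we have $\pi_1\pi_\lambda=0$. So $\cl{B/p}=\pi_1^t+\lambda(\det B)\pi_\lambda^t$ for $B$ unimodular of size $t\geq1$. Now sort the elements of $\F^{d,d}_{p,\sym}$ by their radicals.

(c) Let $m(B)$ be as in Lemma 6.3. Then $U(z^d)$ is the mean of $m(B)$ over the $B\in\F^{d,d}_{2,\sym}$ with zero diagonal, and $U(wz^{d-1})$ is the mean over those with diagonal $(1,0,\ldots,0)$. Since $GL_d(\F_2)$ permutes the nonzero diagonals transitively, the latter is also the mean over all $B$ with nonzero diagonal. Sorting by radicals and applying Lemma 6.3 gives the formulas.
\end{proof}

Next let $J$ be a block of size $r$, and $\Phi$ a summable class function on $\X_{r+n}$. For $X\in\X_n$ put
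$$\Phi_J(X)=\sum_{y\in(\Q_p/\Z_p)^{r,n}}\ \sum_{V\in\X_r}\Phi\begin{pmatrix}V&y\\\tp y&X\end{pmatrix}e(\tfrac12\tr JV).$$
Then $\Phi_J$ is a summable class function, and
\begin{equation}\label{peel}
\widehat\Phi(J\perp Q)=\widehat{\Phi_J}(Q).
\end{equation}
The main point of the argument is that the sum on $y$ collapses to one Gauss sum. Below, $\sum_{a\,(M)}$ denotes a sum over $a\in(\Z_p/M\Z_p)^\times$.

\begin{prop}
For each block $J$ there is a unique linear map $P_J:\A\to\A$, raising degrees by the size of $J$, with $\Phi_J=\Phi\circ P_J$ for all summable class functions $\Phi$. It satisfies $P_J(\xi\delta)=P_J(\xi)\theta_J(\delta)$ for $\xi\in\A$, $\delta\in\D$, and it has the following values.

{\rm(a)} For a unit $u$,
$$P_u(1)=\begin{cases}
\sum_{a\,(2p^c)}e\big(\frac{ua}{2p^c}\big)\cl{a/p^c}&\text{if $\mu\ne1$,}\\[3pt]
z+\sum_{a\,(p)}e\big(\frac{ua}{2p}\big)\cl{a/p}&\text{if $\mu=1$, $p\neq2$,}\\[3pt]
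z-w+\sum_{a\,(4)}e\big(\frac{ua}4\big)\cl{a/2}+\sum_{a\,(8)}e\big(\frac{ua}8\big)\cl{a/4}&\text{if $\mu=1$, $p=2$.}\end{cases}$$

{\rm(b)} For $p=2$ and $J$ of size $2$, with $\varepsilon=\varepsilon(J)$,
$$P_J(1)=\begin{cases}(2\varepsilon)^{c+1}\g_c(\mu)\cl{2^{-c}J^{-1}}&\text{if $\mu\ne1$,}\\
4\big(\zeta_0^2+(2\varepsilon-1)\zeta_1(\zeta_0-\zeta_1)-\zeta_2\big)&\text{if $\mu=1$.}\end{cases}$$

{\rm(c)} For $\xi\in\ZZ$ we have $P_J(\xi)=\xi P_J(1)$, with the exception that for $\mu=1$, $p=2$ and a unit $u$,
$$P_u(wz^d)=z^d\Big(\cl{H/2}-\cl{A/2}+\sum_{a\,(4)}e\big(\tfrac{ua}4\big)\cl{a/2}^2+z\sum_{a\,(8)}e\big(\tfrac{ua}8\big)\cl{a/4}\Big).$$
\end{prop}

\begin{proof}
Fix a matrix $X=Z\perp Y$ with $Z$ integral and $Y$ polar. Let $F(y)$ be the sum on $V$ in the definition of $\Phi_J(X)$. For $v\in\Z_p^{r,n}$, the unipotent matrix with corner $v$ fixes $X$ and takes $(V,y)$ to $(V+v\,\tp y+y\,\tp v+vX\,\tp v,\ y+vX)$. Hence
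\begin{equation}\label{shift}
F(y+vX)=e\big(\tr(Jv\,\tp y)+\tfrac12\tr(JvX\,\tp v)\big)F(y).
\end{equation}
Suppose $F(y)\ne0$, and write $y=(y_1\ y_2)$ to match $Z\perp Y$. The exponential in \eqref{shift} must equal $1$ whenever $vX$ is integral.

First take $v=(0\ \ bY^{-1})$ with $b$ integral. Then $vX\,\tp v=bY^{-1}\,\tp b$ is divisible by $p$, so the quadratic term contributes nothing. Thus $\tr(JbY^{-1}\,\tp y_2)\in\Z_p$ for all $b$, which means that $y_2Y^{-1}$ is integral. Next take $v=(b\ \ 0)$. We have
$$\tr(JbZ\,\tp b)\equiv\sum_{i,j}J_{ii}Z_{jj}b_{ij}\pmod{2\Z_p}.$$
So $y_1$ is congruent modulo $\Z_p$ to the matrix $y_0$ defined by $(Jy_0)_{ij}=\frac12J_{ii}Z_{jj}$.

Thus only the $y=(y_0\ \ vY)$ contribute, where $v$ is integral and is taken modulo those $v$ with $vY$ integral. By \eqref{shift}, $F(y_0\ \ vY)=e(\frac12\tr(JvY\,\tp v))F(y_0\ \ 0)$. Summing on $v$ gives
\begin{equation}\label{split}
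\Phi_J(Z\perp Y)=G(J,Y)\sum_{V\in\X_r}\Phi\left(\begin{pmatrix}V&y_0\\\tp y_0&Z\end{pmatrix}\perp Y\right)e(\tfrac12\tr JV).
\end{equation}
We may take $Z=0$ or (for $p=2$) $Z=1\perp0$, and $Z$ empty if $\mu\neq1$. We claim that the sum in \eqref{split} is $\Phi(P_J\cl Z\cdot\cl Y)$, with $P_J\cl Z$ as listed. Since $\Phi_J$ is a class function and summable class functions separate $\A$, this will prove the whole proposition.

Outside the exceptional case of (c), $y_0$ is integral. The sum is then $\widehat\Psi(J)$ for the class function $\Psi(V)=\Phi(V\perp Z\perp Y)$ on $\X_r$. For $r=2$ it is evaluated in Lemma 6.4. For $r=1$, Lemma 6.1(b) removes the $V\in p^{1-c}\Z_p$ when $c>0$, and Lemma 6.2 removes the $V$ with large denominator. The remaining terms are those in (a).

In the exceptional case we must sum the classes of $\begin{pmatrix}V&1/2\\1/2&1\end{pmatrix}$ against $e(uV/2)$, for $V\in\Q_2/2\Z_2$. The values $V=0,1$ give $\cl{H/2}-\cl{A/2}$. For $V\notin\Z_2$ the class is $\cl V\cl{1-(4V)^{-1}}$. With $a$ odd, this is $\cl{a/2}^2$ for $V=a/2$, it is $z\cl{a/4}$ for $V=a/4$, and it is $w\cl{a/2^j}$ for $V=a/2^j$ with $j\ge3$. The terms with $j\geq3$ cancel by Lemma 6.2.
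\end{proof}

Now let $Q=p^{a_1}J_1\perp\cdots\perp p^{a_\ell}J_\ell$ be a splitting of size $n$ with $a_1\ge0$. Let $s_a$ be the total size of the $J_i$ with $a_i\ge a$, and put $s(Q)=\sum_{a\ge1}s_a(s_a+1)/2$. Define
\begin{equation}\label{word}
S(Q)=p^{s(Q)}\,U^{a_1}P_{J_1}U^{a_2-a_1}P_{J_2}\cdots U^{a_\ell-a_{\ell-1}}P_{J_\ell}(1)\in\A_n.
\end{equation}
Number the $L=\ell+a_\ell$ operators in \eqref{word} from left to right as $O_1,\ldots,O_L$. For $\xi\in\ZZ$, Propositions 4.1 and 4.2 give expansions
$$O_i(\xi)=\sum_{\xi'\in\ZZ}\xi'M_i(\xi',\xi),\qquad M_i(\xi',\xi)\in\D.$$
Let $\Theta_i$ be the algebra endomorphism of $\D$ obtained from $O_1\cdots O_{i-1}$ by replacing each $P_J$ by $\theta_J$.

\begin{thm}
For every summable class function $\Phi$ on $\X_n$ we have $\widehat\Phi(Q)=\Phi(S(Q))$, and
\begin{equation}\label{matrix}
S(Q)=p^{s(Q)}\sum_{\xi_0,\ldots,\xi_{L-1}}\xi_0\prod_{i=1}^L\Theta_i\big(M_i(\xi_{i-1},\xi_i)\big).
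\end{equation}
Here $\xi_L=1$, and the other $\xi_i$ vary over the elements of $\ZZ$ of degree at most $n$. If $O_1,\ldots,O_{i-1}$ consist of $P_{J_1},\ldots,P_{J_h}$ and $a$ copies of $U$, then for $Y=p^{-j}J$ with $J$ a block and $j\geq\max(c,1)$,
\begin{equation}\label{Theta}
\Theta_i\cl Y=\prod_{b=1}^hG(J_b,p^{a_b-a}Y)\cdot\cl{p^{-a}Y},
\end{equation}
with $G$ given by \eqref{Godd} and \eqref{Gtwo}. When $p=2$ and $Y=u/2$ with $u$ a unit, the right side is to be averaged over $u$ and $u+4$.
\end{thm}

\begin{proof}
Write $Q=p^{a_1}(J_1\perp Q')$. By Proposition 4.1, \eqref{peel} and Proposition 4.2, we have $\widehat\Phi(Q)=p^{a_1n(n+1)/2}\widehat\Psi(Q')$, where $\Psi=\Phi\circ U^{a_1}\circ P_{J_1}$ is a summable class function. The first claim follows by induction on $\ell$.

Apply $O_L,\ldots,O_1$ to $1$ in turn, using $U(\xi\delta)=U(\xi)U(\delta)$ and $P_J(\xi\delta)=P_J(\xi)\theta_J(\delta)$. This gives \eqref{matrix}; no $\xi_i$ of degree greater than $n$ occurs, since the operators do not lower degrees. In $\Theta_i$, exactly $a-a_b$ copies of $U$ act before $\theta_{J_b}$ does. So \eqref{Theta} follows from Proposition 4.1(a).
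\end{proof}

The sum \eqref{matrix} is a product of square matrices of size $1$, $n+1$ or $2n+1$, according to the three cases in the definition of $\ZZ$. In the first case it reads as follows.

\begin{cor}
If $\mu\ne1$, then $S(Q)=p^{s(Q)}S_1\cdots S_\ell$, where
$$S_i=\sum_{u\,(2p^c)}e\Big(\frac{J_iu}{2p^c}\Big)\prod_{h<i}G(J_h,p^{a_h-a_i-c}u)\cdot\cl{p^{-a_i-c}u}$$
if $J_i$ has size $1$, and
$$S_i=(2\varepsilon(J_i))^{c+1}\g_c(\mu)\prod_{h<i}G(J_h,2^{a_h-a_i-c}J_i^{-1})\cdot\cl{2^{-a_i-c}J_i^{-1}}$$
if $J_i$ has size $2$.\qed
\end{cor}

We now return to the Eisenstein series.

\begin{thm}
Let $n$, $N$, $\chi$ be arbitrary, let $k>n+1$, and let $f=\bigotimes f_p$ be as in \S3. Take $T>0$. For each prime $p$ let $Q_p$ be a splitting of $2T$ over $\Z_p$, and let $S(Q_p)$ be given by \eqref{matrix} with $\mu=\eta_p\overline\chi_p$. Then $b_p(T)=|2|_p^n\,\Phi_p(S(Q_p))$, and
$$a_f(T)=2^{-n}c_{n,k}(\det T)^{k-(n+1)/2}\prod_p\Phi_p\big(S(Q_p)\big).$$
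Here, for $\xi\in\ZZ$ of degree $d$ and $Y$ polar of size $n-d$,
$$\Phi_p\big(\xi\cl Y\big)=f_p(I_d\perp Y^{-1},\,I_n)\,\omega_p(\det Y)^{-1}.$$
\end{thm}

\begin{proof}
By \S3, $\Phi_p$ is a summable class function. The index of $\Ev_n$ in $\Z^{n,n}_{p,\sym}$ is $|2|_p^{-n}$, so $b_p(T)=|2|_p^n\widehat{\Phi_p}(2T)=|2|^n_p\widehat{\Phi_p}(Q_p)$. Now apply Theorem 4.3 and Proposition 3.2. Since $\Phi_p$ is periodic modulo all integral matrices, $\Phi_p(\xi\cl Y)=\Phi_p(I_d\perp Y)$, and this is given by \eqref{Phi}.
\end{proof}

Together with Propositions 3.1 and 3.2(b), this gives all the coefficients of all the series $\E_f$. Note that $S(Q_p)$ depends only on $T$ and $\mu$. The weight, the level and the cusp enter only through the last formula of the theorem.

\smallskip\noindent{\bf Remarks.}
(1) For $p\nmid N$, $\Phi_p$ is the algebra homomorphism with $z,w\mapsto1$ and $\cl{p^{-j}J}\mapsto x_p^{jr}$, where $r$ is the size of $J$. So we obtain the Siegel series of level one as a product of matrices of polynomials in $x_p$. For example, with $x=x_2$ one finds
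$$b_2(I_2)=(1-x)(1-4x^2),\qquad b_2(\diag(1,3))=(1-x)(1+4x^2-16x^3),$$
in agreement with \cite{Kau}.

(2) The series $\sum_{C\equiv0\,(N)}\overline\chi(\det D)\det(C\tau+D)^{-k}$ has $\eta=\overline\chi$. For $p^m\parallel N$ with $m\geq 1$, $\Phi_p$ is again a homomorphism. It sends $\cl{p^{-j}J}$ to $\overline\chi_p(\det J)x_p^{jr}$ for $j\ge m$, and it kills $z$, $w$ and the classes with $j<m$. For example, if $4\parallel N$ and $\chi_2\ne1$, then $b_2(I_2)=-8x^4(1+4x)$.

(3) For $p\mid N$, the $T$th coefficient of $\E_f|T(p)$ is $a_f(pT)$. This is why the coefficients in Proposition 4.1(b) are those which appear in Theorem 4.1 of \cite{Wal} for square-free level.

\section{Closed formulas at odd primes}

In this section $p$ is odd, $p^m\parallel N$ with $m\ge0$, and $\mu=\eta_p\overline\chi_p$.

\smallskip\noindent{\bf Definition.}
A \emph{label} $\sigma$ consists of integers $n_0,\ldots,n_m\ge0$ with sum $n$ and, for each $j$ with $n_j>0$, a character $\nu_j$ of $\Z_p^\times$ such that
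$$\nu_j^2=\mu,\qquad\nu_j\text{ has modulus }p^j,\qquad\eta_p\overline\nu_j\text{ has modulus }p^{m-j}.$$
If $n_m>0$ this forces $\nu_m=\eta_p$, and we then put $\nu_j=\eta_p$ for all $j\geq m$.

\begin{prop}
The space $\FF_p(\eta)$ has a basis $\{f_\sigma\}$, indexed by the labels, whose functions \eqref{Phi} are as follows. For $X_j$ unimodular and symmetric of size $t_j$,
\begin{equation}\label{Phisigma}
\Phi_\sigma\Big(\osum_{j\ge0}p^{-j}X_j\Big)=\begin{cases}\prod_{j}x_p^{jt_j}\nu_j(\det X_j)&\text{if $t_j=n_j$ for all $j<m$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For $m=0$ there is one label, and $f_\sigma=1$. Let $m\ge1$. Up to $SL_n(\Z_p)$ and integral translation, every $X$ has the shape in \eqref{Phisigma}. By Lemma 6.5 with $b=0$, \eqref{Phisigma} defines a class function. So \eqref{Phi} defines a function $f_\sigma$ satisfying \eqref{loclaw} on the pairs in $\PP_n(\Z_p)$ with $\det C\ne0$. For $C_j$ unimodular and symmetric of size $t_j$,
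\begin{equation}\label{fsigma}
f_\sigma\Big(\osum_{j\geq0}p^jC_j,\ I\Big)=\prod_{j<m}(\eta_p\overline\nu_j)(\det C_j)
\end{equation}
if $t_j=n_j$ for all $j<m$, and the value is $0$ otherwise. By Lemma 6.5 with $b=m$, $f_\sigma(C,I)$ depends only on $C$ modulo $p^m$. For a general pair, the remark on the shape of $X=C^{-1}D$ provides a symmetric integral $B$ with $g=D+CB\in K$, and then $f_\sigma(C,D)=\eta_p(\det g)f_\sigma(g^{-1}C,I)$. The same $B$ serves for any pair congruent to $(C\ D)$ modulo $p^m$. Hence $f_\sigma$ descends to an element of $\FF_p(\eta)$. By \eqref{fsigma}, the $f_\sigma$ are linearly independent.

The same reduction shows that any $f_p\in\FF_p(\eta)$ is determined by its values at the pairs $(C_0\perp\cdots\perp p^{m-1}C_{m-1}\perp0,\ I)$ with $C_j$ unimodular. Fix the sizes $n_0,\ldots,n_m$ of the summands. We may take $C_j=\diag(1,\ldots,1,u_j)$, so these values form a function of the units $u_j$. Expand it in products of characters $(\eta_p\overline\nu_j)(u_j)$.

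Taking $g=a$ diagonal in \eqref{loclaw}, we see that $u_j\mapsto s^2u_j$ multiplies the function by $\eta_p\chi_p(s)$. So only characters with $\nu_j^2=\mu$ occur. If $n_m>0$, the same substitution in the last summand shows that the function vanishes unless $\eta_p\chi_p=1$, that is, $\eta_p^2=\mu$. The function depends only on $u_j$ modulo $p^{m-j}$, so $\eta_p\overline\nu_j$ has modulus $p^{m-j}$. Finally, let $s\equiv1\ (p^j)$ be a unit. A suitable $B$ changes the entry of $D$ opposite $p^ju_j$ from $1$ to $s$. Dividing that row by $s$ shows that $u_j\mapsto u_j/s$ multiplies the function by $\overline\eta_p(s)$, so $\nu_j(s)=1$. Hence $f_p$ is a linear combination of the $f_\sigma$.
\end{proof}

By \eqref{fsigma}, if $\gamma=(\osum p^jC_j,\ I)$, then the function $f_{p,\gamma,\eta}$ of Proposition 3.1 is the mean of $\overline{f_\sigma(\gamma)}f_\sigma$ over the labels with $f_\sigma(\gamma)\ne0$. So the formulas below also apply to the natural basis.

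For $T_0$ unimodular and symmetric of size $r\ge1$, with $\epsilon=\lambda(\det T_0)$, define
\begin{align*}
W_1(T_0;y)&=(1-y)\prod_{1\le i<r/2}(1-p^{2i}y^2)\cdot\begin{cases}1+\epsilon\g^ry&\text{if $r$ is even,}\\1&\text{if $r$ is odd,}\end{cases}\\
W_\lambda(T_0;y)&=\prod_{1\le i\le r/2}\big(1-\lambda(-1)p^{2i-1}y^2\big)\cdot\begin{cases}1&\text{if $r$ is even,}\\1+\epsilon\g^ry&\text{if $r$ is odd.}\end{cases}
\end{align*}
For $r=0$ put $W_1=W_\lambda=1$. Also put
$$V_\nu(d;y)=\sum_{t=0}^d\qb dt\sym^\nu(t)\,y^t.$$
We write $[y^t]$ for the coefficient of $y^t$ in a polynomial.

\begin{thm}
Suppose $\mu=1$ and $f_p=f_\sigma$. Let $T$ be equivalent over $\Z_p$ to $\osum_{a\ge0}p^aT_a$, with $T_a$ unimodular of size $r_a$. Put $s_a=\sum_{b\ge a}r_b$ and
$$g_a(j)=\begin{cases}p^{jr_a/2}&\text{if $j$ is even,}\\p^{(j-1)r_a/2}\,\g^{r_a}\lambda(\det T_a)&\text{if $j$ is odd,}\end{cases}$$
$$\rho_a=x_p^{a+1}\prod_{b<a}g_b(a+1-b),\qquad\nu_a'=\nu_{a+1}\lambda^{r_{a-2}+r_{a-4}+\cdots}.$$
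Then $b_p(T)=\sum_{(t_j)}\prod_{a\ge0}B_a$, where
\begin{align*}
B_a&=p^{(s_{a+1}(s_{a+1}+1)-d_{a+1}(d_{a+1}+1))/2}\,\rho_a^{\,t_{a+1}}\\
&\quad\cdot[y^{t_{a+1}}]\Big(W_{\nu'_a}(T_a;y)\,V_{\nu_a'\lambda^{r_a}}\big(d_{a+1};g_a(1)y\big)\Big).
\end{align*}
Here $d_a=s_a-\sum_{j>a}t_j$, and the sum is over the finitely many sequences $t_0,t_1,\ldots\ge0$ with sum $n$ such that $t_j=n_j$ for $j<m$ and $d_a\ge0$ for all $a$. (When $t_{a+1}=0$ the coefficient in $B_a$ is $1$, and $\nu_{a+1}$ is not needed.)
\end{thm}

\begin{proof}
By Lemma 6.5, $\A$ is the polynomial ring $\D[z]$. Extend $\theta_J$ to $\A$ by $\theta_J(z)=z$, and write $\theta_a=\theta_{2T_a}$. By Proposition 4.2, $P_u(\xi)=P_u(1)\theta_u(\xi)$ for all $\xi\in\A$. So, taking $T_a$ diagonal, the product of the operators $P_u$ belonging to the entries of $2T_a$ is the map $\xi\mapsto S(2T_a)\theta_a(\xi)$. Write
$$p^{d(d+1)/2}S(2T_a)\,\theta_a(U(z^d))=\sum_tz^{d+r_a-t}R_a(d,t),$$
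where $R_a(d,t)$ is a linear combination of classes $\cl{X/p}$ with $X$ unimodular of size $t$. Since $d_a=d_{a+1}+r_a-t_{a+1}$ and $d_0=t_0$, expanding \eqref{word} from the right gives
\begin{equation}\label{expand}
S(2T)=p^{s(2T)}\sum_{(t_j)}z^{t_0}\prod_{a\ge0}p^{-d_{a+1}(d_{a+1}+1)/2}\,\Theta^{(a)}\big(R_a(d_{a+1},t_{a+1})\big).
\end{equation}
Here $\Theta^{(a)}=\theta_0U\theta_1U\cdots\theta_{a-1}U$, and the sum is over all sequences with sum $n$ and all $d_a\geq0$. By \eqref{Godd}, for $X$ unimodular of size $t$,
$$\Theta^{(a)}\cl{X/p}=\prod_{b<a}g_b(a+1-b)^t\cdot\lambda(\det X)^{r_{a-2}+r_{a-4}+\cdots}\cl{X/p^{a+1}}.$$
Thus the $a$th factor in \eqref{expand} supplies exactly the constituent with denominator $p^{a+1}$.

For $\nu\in\{1,\lambda\}$, let $\phi_\nu$ be the homomorphism from the algebra generated by $z$ and the $\cl{u/p}$ to $\C[y]$ with $z\mapsto1$ and $\cl{u/p}\mapsto\nu(u)y$. It is well defined by Lemma 6.5. Applying $\Phi_\sigma$ to \eqref{expand} selects the sequences with $t_j=n_j$ for $j<m$, and replaces $\Theta^{(a)}(R_a(d,t))$ by $\rho_a^t\,[y^t]\phi_{\nu'_a}(R_a(d,t))$. By \eqref{Godd}, $\phi_\nu\circ\theta_a$ is $\phi_{\nu\lambda^{r_a}}$ followed by $y\mapsto g_a(1)y$. By Proposition 4.1(b), $\phi_\nu(p^{d(d+1)/2}U(z^d))=V_\nu(d;y)$.

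It remains to see that $\phi_\nu(S(2T_a))=W_\nu(T_a;y)$. For a unit $u$, Proposition 4.2(a) gives $\phi_1(S(2u))=1-y$ and $\phi_\lambda(S(2u))=1+\lambda(u)\g y$, as required. In general $S(2u\perp2T')=S(2u)\theta_{2u}(S(2T'))$ for $T'$ unimodular, while the definition of $W_\nu$ gives
$$W_\nu(u\perp T';y)=W_\nu(u;y)\,W_{\nu\lambda}(T';\lambda(u)\g y).$$
So the claim follows by induction on $r_a$.
\end{proof}

The factor $B_a$ depends on the sequence only through $d_a$ and $d_{a+1}$, so the sum can be evaluated by multiplying numerical matrices of size at most $n+1$. When $n_m=0$ it has at most one term.

\begin{thm}
Suppose $\mu$ has conductor $p^c>1$ and $f_p=f_\sigma$. Let $T$ have the splitting $\diag(p^{a_1}u_1,\ldots,p^{a_n}u_n)$, and put $\alpha=a_1+\cdots+a_n$. Then $b_p(T)=0$ unless $n_j=\#\{i:\ a_i+c=j\}$ for all $j<m$. When this holds,
$$b_p(T)=x_p^{cn+\alpha}\,p^{(n+1)\alpha/2+cn(n-1)/4}\prod_{i=1}^n\Big(\g_c(\psi_i)\overline\psi_i(u_i)\prod_{h\in I_i}\frac{\lambda(u_h)\g}{\sqrt p}\Big),$$
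where $I_i=\{h<i:\ c+a_i-a_h\text{ is odd}\}$ and $\psi_i=\nu_{a_i+c}\lambda^{\#I_i}$.
\end{thm}

\begin{proof}
Apply $\Phi_\sigma$ to Corollary 4.4, with $J_i=2u_i$. The $i$th factor has denominator $p^{a_i+c}$, which gives the condition on the $n_j$ and the power of $x_p$. With $j=c+a_i-a_h$, \eqref{Godd} shows that $G(2u_h,p^{-j}u)$ equals $p^{j/2}$, multiplied by $\lambda(u_hu)\g/\sqrt p$ if $h\in I_i$. So the $i$th sum on $u$ reduces to
$$\sum_{u\,(p^c)}\psi_i(u)e(u_iu/p^c)=\overline\psi_i(u_i)\g_c(\psi_i);$$
note that $\psi_i$ has modulus $p^c$ because $\psi_i^2=\mu$. Finally $s(2T)=\sum_i(n+1-i)a_i$, and adding $\sum_{h<i}(c+a_i-a_h)/2$ gives the stated exponent of $p$.
\end{proof}

For $p\nmid 2N\det(2T)$, Theorem 5.2 gives the classical value $b_p(T)=W_1(T;\eta(p)p^{-k})$. So Theorem 4.5 takes the following finite form.

\begin{cor}
Let $f$ and $T$ be as in Theorem 4.5. Put $M=2N\det(2T)$, and let $L_M$ denote a Dirichlet $L$-function without its factors at the primes dividing $M$. Then
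$$a_f(T)=\frac{c_{n,k}(\det T)^{k-(n+1)/2}\,L_M(k-n/2,\eta\chi_T)}{2^n\,L_M(k,\eta)\prod_{1\le i\le n/2}L_M(2k-2i,\eta^2)}\prod_{p|M}\Phi_p\big(S(Q_p)\big).$$
For $n$ even, $\chi_T$ is the Kronecker symbol of $(-1)^{n/2}\det(2T)$. For $n$ odd, the $L$-value in the numerator is omitted.\qed
\end{cor}

\section{Lemmas}

We keep the notation of \S4.

\begin{lem}
{\rm(a)} Let $J$ be a block of size $r$, let $j\ge1$, and suppose $(p,r,j)\ne(2,1,1)$. For any $B\in\Ev_r$ there is some $g\equiv I\ (p^j)$ with $J[g]=J+p^jB$.

{\rm(b)} If $c>0$, $n\geq1$ and $X\in p^{1-c}\Z^{n,n}_{p,\sym}$, then $\cl X=0$.
\end{lem}

\begin{proof}
(a) As $J$ is unimodular and $B$ is even, there is an integral $E$ with $JE+\tp EJ=B$. Then $J[I+p^jE]=J+p^jB+p^{2j}J[E]$, and under our hypothesis the last term lies in $p^{j+1}\Ev_r$. Repeat with $j+1,j+2,\ldots$ and pass to the limit.

(b) Choose a unit $t\equiv1\ (p^{c-1})$ with $\mu(t)\ne1$. Then $t^2\equiv1$ modulo $2p^{c-1}\Z_p$, so $\diag(t,1,\ldots,1)$ fixes $X$ in $\X_n$.
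\end{proof}

\begin{lem}
Let $\Psi$ be a class function on $\X_1$ and $u$ a unit. Suppose $j>c$ and $j\geq2$, with $j\ge3$ if $p=2$. Then
$$\sum_{a\,(2p^j)}\Psi(a/p^j)\,e\Big(\frac{ua}{2p^j}\Big)=0.$$
\end{lem}

\begin{proof}
For $t=1+p^{j-1}b$ we have $\mu(t)=1$, and $t^2\equiv1+2p^{j-1}b$ modulo $2p^j\Z_p$. So replacing $a$ by $at^2$ multiplies the summand by $e(uab/p)$. Now average over $b$ modulo $p$.
\end{proof}

\begin{lem}
Let $p=2$ and $\mu=1$. For $B\in\F^{d,d}_{2,\sym}$ of rank $t$, let $m(B)$ be the mean of $\cl{B'/2}$ over the $2^d$ lifts $B'$ of $B$ to $\Z^{d,d}_{2,\sym}/2\Ev_d$. Then $m(B)=\zeta_2^{t/2}\zeta_0^{d-t}$ if $B$ has zero diagonal, and $m(B)=\zeta_1^t\zeta_0^{d-t}$ otherwise.
\end{lem}

\begin{proof}
The function $m$ is invariant under $GL_d(\F_2)$. It is multiplicative with respect to $\perp$, because the lifts differ only on the diagonal. By inspection $m(0)=\zeta_0$, $m(1)=\zeta_1$ and $m(H)=\zeta_2$. Over $\F_2$, $B$ is equivalent to $H\perp\cdots\perp H\perp0$ in the first case, and to $I_t\perp0$ in the second.
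\end{proof}

\begin{lem}
Let $p=2$, let $J$ be a block of size $2$, and let $\Psi$ be a summable class function on $\X_2$. Then $\widehat\Psi(J)$ is the value of $\Psi$ on the element displayed in Proposition 4.2(b).
\end{lem}

\begin{proof}
First let $\mu=1$. By Lemma 6.1(a), $\widehat\Psi(J+2B)=\widehat\Psi(J)$ for all $B\in\Ev_2$. Averaging over $B$ removes the terms with $2X$ not integral. For $X=B'/2$ with $B'$ integral, $e(\frac12\tr JX)$ is a sign depending only on $B'$ modulo $2$, and it defines a nontrivial character of $\F^{2,2}_{2,\sym}$. This character is $1$ at $0$ and $-1$ at $H$. At the three matrices $v\,\tp v$ of rank one its values are $(-1)^{J[v]/2}$, with sum $2\varepsilon-1$. Hence its values at the remaining three matrices have sum $1-2\varepsilon$. Each matrix has four lifts, so Lemma 6.3 gives the claim.

Now let $\mu\ne1$, so $c\geq3$. Replacing $J$ by $J[g]$ multiplies both sides by $\overline\mu(\det g)$, so we take $J=H$ or $A$. With Haar measure of total mass $1$,
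$$\widehat\Psi(J)=\sum_X\Psi(X)I(J,X),\qquad I(J,X)=\int_K\mu(\det g)\,e\big(\tfrac12\tr(J[g]X)\big)\,dg,$$
and the summand is constant on $K$-orbits. Choose $\nu$ with $\nu^2=\mu$; it has conductor $2^{c+1}$. The matrix $J[g]=\begin{pmatrix}2a&b\\b&2d\end{pmatrix}$ is uniformly distributed subject to $b$ being odd and $(-1)^{ad}=\varepsilon(J)$. In these coordinates the integrand is
$$\nu\big((4ad-b^2)/\det J\big)\,e(aX_{11}+bX_{12}+dX_{22}).$$
The domain and the first factor are invariant under translating $a$ or $d$ by $2^{c-1}$, or $b$ by $2^c$. So $I(J,X)=0$ unless $2^cX$ is even. If also $2^cX_{12}$ is even, then $\Psi(X)=0$ by Lemma 6.1(b). This leaves the orbits of $2^{-c}H$ and $2^{-c}A^{-1}$ in $\X_2$, which have $3\cdot2^{3c-3}$ and $2^{3c-3}$ elements.

Take $X=2^{-c}H$, and replace $a,d$ by $ba,bd$. The integral becomes $2^{1-c}\g_c(\mu)\overline\nu(-\det J)$ times the mean of $\nu(1-4ad)$ over the $a,d$ with $(-1)^{ad}=\varepsilon(J)$. The integral of $\nu(1-4ad)$ over the set where $ad$ is odd vanishes, since $\nu$ is nontrivial on $1+8\Z_2$. Its integral over $\Z_2^2$ is $2^{1-c}$, since the integral on $d$ is $1$ if $2^{c-1}\mid a$ and $0$ otherwise. Hence
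$$I(A,2^{-c}H)=0,\qquad I(H,2^{-c}H)=\tfrac43\,2^{2-2c}\g_c(\mu).$$
Replacing $g$ by $\tp g$ gives $I(H,2^{-c}A)=I(A,2^{-c}H)=0$, and $A^{-1}$ is equivalent to $A$. This proves the claim for $J=H$.

To find $I(A,2^{-c}A^{-1})$, identify $\Z_2^2$ with the ring of integers $R$ of the unramified quadratic extension of $\Q_2$, so that $\frac12A[v]$ is the norm $\mathrm Nv$. Each endomorphism is uniquely of the form $gv=\alpha v+\beta\overline v$ with $\alpha,\beta\in R$. Its adjoint $A^{-1}\,\tp gA$ is $v\mapsto\overline\alpha v+\beta\overline v$, so
$$\det g=\mathrm N\alpha-\mathrm N\beta,\qquad\tfrac12\tr(A[g]A^{-1})=\mathrm N\alpha+\mathrm N\beta.$$
We have $g\in K$ when exactly one of $\alpha,\beta$ is a unit, and as $\mu(-1)=1$ we may suppose this is $\alpha$. Then $\mathrm N\alpha$ is uniform on $\Z_2^\times$ and, independently, $\beta/\alpha$ is uniform on $2R$. Putting $y=\mathrm N(\beta/\alpha)$ and integrating over $\alpha$, we get $2^{1-c}\g_c(\mu)$ times the mean of $\mu\big(\frac{1-y}{1+y}\big)$.

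The distribution of $y$ is supported on $4\Z_2$ and is invariant under units. So the mean of a function of $y$ is determined by its means over the groups $2^j\Z_2$, $j\ge2$. For our function these are $1$ if $j\ge c-1$ and $0$ otherwise, just as for $e(2^{1-c}y)$. The required mean is therefore the mean of $e(2^{3-c}\mathrm Nv)$ over $v\in R$, which is $(-2)^{3-c}$ by \eqref{Gtwo}. Since $2^{3c-3}2^{1-c}(-2)^{3-c}=(-2)^{c+1}$, the claim follows for $J=A$.
\end{proof}

\begin{lem}
Let $p$ be odd and $b\in\Z$. Let $Y=\osum_{j\in\Z}p^jY_j$ and $Y'=\osum_{j\in\Z}p^jY_j'$ with $Y_j,Y'_j$ unimodular and symmetric, and suppose $Y'-Y[g]\in p^b\Z_p^{n,n}$ for some $g\in K$. Then for $j<b$, $Y_j$ and $Y_j'$ have the same size, and $\lambda(\det Y_j)=\lambda(\det Y'_j)$.

Suppose further that for each nonempty $Y_j$ we are given a character $\psi_j$ of modulus $p^{\max(b-j,0)}$, and that all the $\psi_j$ have the same square $\rho$. Then
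$$\prod_{j<b}\psi_j(\det Y_j')=\rho(\det g)\prod_{j<b}\psi_j(\det Y_j).$$
\end{lem}

\begin{proof}
Put $\Lambda_j=\{v\in\Z_p^n:\ Yv\in p^j\Z_p^n\}$. The form $p^{-j}Y$ induces on $\Lambda_j/p\Lambda_j$ a form whose nondegenerate part is $Y_j$ modulo $p$. For $j<b$, both the lattice and the induced form depend only on $Y$ modulo $p^b$. This proves the first claim.

If some $Y_j$ with $j\ge b$ is nonempty, then $\rho=1$. So every $\psi_j$ is $1$ or $\lambda$, and the second claim follows from the first. Otherwise let $i<b$ be the largest index with $Y_i$ nonempty. Then $p^iY^{-1}$ is integral, so $\det Y'/\det Y[g]\equiv1\ (p^{b-i})$. This gives the identity with every $\psi_j$ replaced by $\psi_i$. As $\psi_j\overline\psi_i\in\{1,\lambda\}$, the first claim completes the proof.
\end{proof}

\end{document}
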